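\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\dom{\mathrm{dom}}
\def\LL{\mathscr L}
\def\MM{\mathscr M}
\def\NN{\mathscr N}
\def\UU{\mathscr U}
\def\sphere{S^{n-1}}

\begin{document}
\title{The $L_p$ Minkowski problem for log-concave functions: a short proof by weak
compactness\footnote{Keywords: Fenchel conjugate, log-concave functions, $L_p$ Minkowski
problem, $L_p$ surface area measure, moment measures.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
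\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Fang, Xing and Ye that the even
$L_p$ Minkowski problem for log-concave functions has a solution when $p>1$. The solution
is obtained from a weakly convergent sequence in the $L^p$ space of the prescribed measure.
No geometric inequality and no selection theorem for convex functions is needed. The proof
also removes one hypothesis of the theorem, so that compactly supported measures are
covered, and it yields the equation on the whole of $\R^n$.

\vskip 0.3cm
2020 Mathematics Subject Classification: 26B25 (primary), 49J45, 52A40.
\end{abstract}

\section{Introduction and overview of the results}

A log-concave function on $\R^n$ is a function $f=e^{-\varphi}$ with
$\varphi:\R^n\to\R\cup\{+\infty\}$ convex. When such functions are treated as generalized
convex bodies, the total mass
\[
J(f)=\int_{\R^n}f(x)\,dx
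\]
takes the place of the volume, and the Fenchel conjugate $\varphi^*$ that of the support
function. The surface area measure becomes the image $\mu(f,\cdot)$ of $f\,dx$ under
$\nabla\varphi$. Colesanti and Fragal\`a \cite{CF13} obtained this measure from the first
variation of $J$. Cordero-Erausquin and Klartag \cite{CK15} solved the associated Minkowski
problem, developing a variational method of Berman and Berndtsson \cite{BB13}, and
Santambrogio \cite{San16} gave a second solution by optimal transport. The full problem,
in which a boundary measure is prescribed as well, was settled by Falah and Rotem
\cite{FR25}.

The functional counterpart of Lutwak's $L_p$ surface area measure \cite{Lut93} is
$\mu_p(f,\cdot)=(\varphi^*)^{1-p}\mu(f,\cdot)$. Its Minkowski problem for even measures was
studied by Rotem \cite{Rot22} for $0<p<1$, and by Fang, Xing and Ye \cite{FXY} for $p>1$.
The main result of the latter paper, \cite[Theorem 6.3]{FXY}, solves
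$\nu=\tau\mu_p(f,\cdot)$ on the set $\Omega=\{0<\varphi^*<+\infty\}$. It assumes that the
finite measure $\nu$ is even, has a finite $p$-th moment and is not supported in a proper
subspace, together with one further condition which forces its support to be unbounded.

Our purpose is to give a simpler proof of that result. We prove it in the following
stronger form in Theorem \ref{main}: {\em if $p>1$ and $\nu$ is an even finite Borel measure
with finite $p$-th moment, not supported in a proper subspace, then there is an even
log-concave function $f=e^{-\varphi}$, with $\varphi^*$ non-negative and tending to $+\infty$
at infinity, such that}
\[
(\varphi^*)^{p-1}\,\nu=\frac{1}{J(f)}\,\mu(f,\cdot)\quad\text{on }\R^n .
\]

As in \cite{FXY}, we minimize $\frac1p\int|u|^p\,d\nu-\log J(e^{-u^*})$. The proof in
\cite{FXY} estimates this functional by means of the functional Blaschke--Santal\'o
inequality and its reverse form \cite{KM05}. It then constructs a minimizer along the lines
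of \cite{CK15}: it bounds convex functions pointwise inside the convex hull of the support
of $\nu$, selects a locally uniform limit, extends the limit to the boundary, and
approximates its conjugate by finite maxima of affine functions. For $p=1$, Falah and Rotem
\cite{FR25} shortened this construction by combining a uniform linear lower bound on the
minimizing sequence with a selection theorem for epi-convergence; see also \cite{BHL26}.

We take from \cite{FR25} the idea of starting with a linear lower bound, which here is just
the Fenchel--Young inequality integrated against $\nu$. The rest of the simplification comes
from two changes, which we have not seen made for this problem. First, we never make a
sequence of convex functions converge pointwise or in the sense of epi-convergence. A
minimizing sequence $u_k$ is bounded in $L^p(\nu)$, and after passing to a weakly convergent
subsequence we get a minimizer from the formula
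\[
u=\Big(\liminf_{k\to\infty}u_k^*\Big)^*.
\]
Neither the shape of the support of $\nu$ nor that of the domains of the functions plays a
role. Second, we drop the constraints $u\ge0$ and $u(o)=0$ imposed in \cite{FXY}. Every even
bounded continuous function is then an admissible perturbation. Thus nothing has to be
localized to $\Omega$, and the inequality $\nu(\Omega)>0$, for which the further condition in
\cite{FXY} was introduced, comes for free.

Section \ref{prelim} lists the textbook facts that we use, and Section \ref{solution}
contains the whole proof. Section \ref{variants}, which is not needed for Theorem
\ref{main}, records three by-products. In particular, Corollary \ref{whole} shows that
{\em the solution of $\nu=\tau\mu_p(f,\cdot)$ can be chosen so that $\Omega$ carries all the
mass of $\nu$.}

\section{Preliminaries and notation}\label{prelim}

We write $o$ for the origin of $\R^n$ and $\sphere$ for the unit sphere, and we set
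$e^{-\infty}=0$ and $\log0=-\infty$. A function $\psi:\R^n\to\R\cup\{+\infty\}$, convex or
not, is {\it proper} if $\dom(\psi)=\{\psi<+\infty\}$ is nonempty. In that case its
{\it Fenchel conjugate}
\[
\psi^*(y)=\sup_{x\in\dom(\psi)}\big\{\langle x,y\rangle-\psi(x)\big\}
\]
is a lower semi-continuous convex function with values in $\R\cup\{+\infty\}$. Conjugation
reverses inequalities and preserves evenness. If $\psi^*$ is proper, then
$\psi^{**}\le\psi$.

For a proper lower semi-continuous convex function $\varphi$ we use the following facts
from \cite[Sections 10, 12, 23 and 25]{Roc70}. One has $\varphi^{**}=\varphi$. The function
$\varphi$ is continuous in the interior of $\dom(\varphi)$ and differentiable at almost
every point of $\dom(\varphi)$. At each point $x$ of differentiability,
\begin{equation}\label{young}
\varphi(x)+\varphi^*(\nabla\varphi(x))=\langle x,\nabla\varphi(x)\rangle .
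\end{equation}

Following \cite{FXY}, let $\LL$ be the class of proper convex functions that tend to
$+\infty$ as $|x|\to\infty$, and let $\LL^+$ consist of its non-negative members.

\begin{definition}[\cite{CF13,CK15}]
Let $f=e^{-\varphi}$ be log-concave with $0<J(f)<\infty$. Its surface area measure is the
Borel measure $\mu(f,\cdot)$ on $\R^n$, of total mass $J(f)$, given by
\[
\int_{\R^n}g(y)\,d\mu(f,y)=\int_{\dom(\varphi)}g(\nabla\varphi(x))\,e^{-\varphi(x)}\,dx
\]
for all bounded Borel functions $g$.
\end{definition}

The norm of $L^p(\nu)$ is denoted by $\|\cdot\|_p$. For $1<p<\infty$, every bounded sequence
in $L^p(\nu)$ has a weakly convergent subsequence, and $\|v\|_p\le\liminf_k\|u_k\|_p$
whenever $u_k\to v$ weakly.

\section{The $L_p$ Minkowski problem for even measures}\label{solution}

Fix $p>1$. We begin with the measure and the problem introduced in \cite[Section 6]{FXY}.

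\begin{definition}
Let $f=e^{-\varphi}$ with $\varphi\in\LL$ and $\varphi^*\in\LL^+$, and put
$\Omega=\{0<\varphi^*<+\infty\}$. Denote by $\mu_1(f,\cdot)$ the restriction of
$\mu(f,\cdot)$ to $\Omega$. The $L_p$ surface area measure of $f$ is the measure
$\mu_p(f,\cdot)=(\varphi^*)^{1-p}\mu_1(f,\cdot)$ on $\Omega$.
\end{definition}

\begin{problem}[The $L_p$ Minkowski problem]\label{problem}
For which finite Borel measures $\nu\neq0$ on $\R^n$ can one find a log-concave function
$f=e^{-\varphi}$ and a constant $\tau$ with $\nu=\tau\mu_p(f,\cdot)$, or with
$(\varphi^*)^{p-1}\nu=\tau\mu_1(f,\cdot)$?
\end{problem}

Let $\NN$ be the set of even finite nonzero Borel measures $\nu$ on $\R^n$ that are not
supported in a proper linear subspace and satisfy $\int_{\R^n}|y|^p\,d\nu(y)<\infty$. The
class $\MM$ treated in \cite{FXY} consists of those $\nu\in\NN$ for which, in addition,
$\nu(M_\nu\setminus L)>0$ for every bounded convex set $L$, where $M_\nu$ is the interior of
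the convex hull of the support of $\nu$. Hence the next theorem contains
\cite[Theorem 6.3]{FXY}, which asserts \eqref{on-omega} and \eqref{tau} for $\nu\in\MM$.

\begin{theorem}\label{main}
Let $p>1$ and $\nu\in\NN$. There is an even lower semi-continuous function $\varphi\in\LL$,
with $\varphi^*\in\LL^+$ and $\|\varphi^*\|_p<\infty$, such that $f=e^{-\varphi}$ satisfies
$0<J(f)<\infty$ and, with $\tau=1/J(f)$,
\begin{equation}\label{global}
(\varphi^*)^{p-1}\,\nu=\tau\,\mu(f,\cdot)\quad\text{on }\R^n .
\end{equation}
Moreover, $\nu(\Omega)>0$,
\begin{equation}\label{on-omega}
\nu=\tau(\varphi^*)^{1-p}\mu_1(f,\cdot)=\tau\mu_p(f,\cdot)\quad\text{on }\Omega,
\end{equation}
and
\begin{equation}\label{tau}
\tau=\frac{\int_\Omega(\varphi^*)^{p-1}\,d\nu}{\mu_1(f,\Omega)}
=\frac{\nu(\Omega)}{\mu_p(f,\Omega)}.
\end{equation}
\end{theorem}

Three lemmas precede the proof. Fix $\nu\in\NN$ and put $a=\nu(\R^n)$. Let $\UU$ be the set
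of even Borel functions $u:\R^n\to\R\cup\{+\infty\}$ with $\|u\|_p<\infty$. These functions
are defined at every point, and they need not be convex. Put
\[
\Phi(u)=\frac1p\|u\|_p^p-\log J(e^{-u^*})\qquad\text{and}\qquad
\Theta=\inf_{u\in\UU}\Phi(u).
\]
The function $y\mapsto|y|$ lies in $\UU$, and its conjugate vanishes on the unit ball. Hence
$\Theta<+\infty$.

The first lemma is our only a priori estimate. It replaces \cite[Lemma 6.4]{FXY}; compare
the uniform coercivity used for $p=1$ in \cite[Section 3]{FR25}.

\begin{lemma}\label{bound}
There are constants $b,c>0$ such that
\begin{equation}\label{linear}
u^*(x)\ge b|x|-c\|u\|_p\quad\text{for all }u\in\UU\text{ and }x\in\R^n .
\end{equation}
\end{lemma}

\begin{proof}
The function $\theta\mapsto\int_{\R^n}|\langle\theta,y\rangle|\,d\nu(y)$ is continuous and
positive on $\sphere$, so it has a minimum $m>0$. Since $u$ is even,
$u^*(x)\ge|\langle x,y\rangle|-u(y)$ for all $x$ and $y$. Integration in $y$ against $\nu$
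and H\"older's inequality give $a\,u^*(x)\ge m|x|-a^{1-1/p}\|u\|_p$.
\end{proof}

The second lemma takes the place of \cite[Lemmas 6.5 and 6.6]{FXY} and
\cite[Lemma 16]{CK15}.

\begin{lemma}\label{minimizer}
The number $\Theta$ is finite, and $\Phi(u)=\Theta$ for some non-negative lower
semi-continuous convex function $u\in\UU$.
\end{lemma}

\begin{proof}
By \eqref{linear}, every $u\in\UU$ satisfies
\[
\Phi(u)\ge\frac1p\|u\|_p^p-c\|u\|_p-\log\int_{\R^n}e^{-b|x|}\,dx .
\]
As $p>1$, it follows that $\Theta$ is finite, and that a sequence $u_k\in\UU$ with
$\Phi(u_k)\to\Theta$ has $R=\sup_k\|u_k\|_p<\infty$. We may assume $u_k\ge0$, because
$|u_k|^*\le u_k^*$ and hence $\Phi(|u_k|)\le\Phi(u_k)$. After passing to a subsequence,
$u_k$ converges weakly to some $v\in L^p(\nu)$. Define
\[
\psi(x)=\liminf_{k\to\infty}u_k^*(x)\qquad\text{and}\qquad u=\psi^* .
\]
The function $\psi$ is even, $\psi\ge-cR$ by \eqref{linear}, and $\psi(o)\le0$ because
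$u_k\ge0$. So $u$ is even, convex and lower semi-continuous, and $u\ge-\psi(o)\ge0$.

We claim that $u\le v$ holds $\nu$-almost everywhere. Fix $x\in\dom(\psi)$. For each Borel
set $E$ with $\nu(E)>0$,
\[
\int_E\big(\langle x,y\rangle-v(y)\big)\,d\nu(y)
=\lim_{k\to\infty}\int_E\big(\langle x,y\rangle-u_k(y)\big)\,d\nu(y)
\le\nu(E)\,\psi(x),
\]
since the second integrand is at most $u_k^*(x)$. Thus $\langle x,y\rangle-\psi(x)\le v(y)$
for $\nu$-almost every $y$. Now choose countably many points $x_i\in\dom(\psi)$ such that
the points $(x_i,\psi(x_i))$ are dense in the set
$\{(x,\psi(x)):x\in\dom(\psi)\}\subset\R^{n+1}$. Then
$u(y)=\sup_i\{\langle x_i,y\rangle-\psi(x_i)\}$ for all $y$, and the claim follows.
Consequently $u\in\UU$ and
\begin{equation}\label{norm}
\|u\|_p\le\|v\|_p\le\liminf_{k\to\infty}\|u_k\|_p .
\end{equation}

By \eqref{linear}, the functions $e^{-u_k^*}$ have the common integrable majorant
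$e^{cR-b|x|}$. Since $u^*=\psi^{**}\le\psi$, Fatou's lemma gives
\begin{equation}\label{mass}
J(e^{-u^*})\ge\int_{\R^n}\limsup_{k\to\infty}e^{-u_k^*(x)}\,dx
\ge\limsup_{k\to\infty}J(e^{-u_k^*}).
\end{equation}
Together, \eqref{norm} and \eqref{mass} show that $\Phi(u)\le\lim_k\Phi(u_k)=\Theta$.
\end{proof}

The third lemma is known \cite[Proposition 5.4]{Rot23}. The differentiation of the conjugate
on which it rests was used by Gangbo \cite{Gan94}; see also \cite[Lemma 2.7]{BB13} and
\cite[Section 2]{Rot22}. We prove it so that no step is left to a reference.

\begin{lemma}\label{variation}
Let $\varphi$ be convex and lower semi-continuous, and suppose that $f=e^{-\varphi}$ has
$0<J(f)<\infty$. Let $g:\R^n\to\R$ be bounded and continuous, and put
$\varphi_t=(\varphi^*+tg)^*$ for $t\in\R$. Then
\[
\frac{d}{dt}J(e^{-\varphi_t})\Big|_{t=0}=\int_{\R^n}g(y)\,d\mu(f,y).
\]
\end{lemma}

\begin{proof}
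Let $M=\sup|g|$. Since $\varphi^{**}=\varphi$,
\begin{equation}\label{sandwich}
\varphi-M|t|\le\varphi_t\le\varphi+M|t| .
\end{equation}
Let $\varphi$ be differentiable at $x$, and put $y_0=\nabla\varphi(x)$. For $t\ne0$, pick a
point $y_t$ that attains the supremum defining $\varphi_t(x)$ up to an error $t^2$. As
$\varphi^*(y_t)\ge\langle x+z,y_t\rangle-\varphi(x+z)$, we get
\begin{equation}\label{almost}
\varphi_t(x)\le\varphi(x+z)-\langle z,y_t\rangle-tg(y_t)+t^2\quad\text{for all }z\in\R^n .
\end{equation}
With \eqref{sandwich}, this gives
\[
\langle z,y_t-y_0\rangle\le\big[\varphi(x+z)-\varphi(x)-\langle z,y_0\rangle\big]+2M|t|+t^2 .
\]
Take $z$ of length $|t|^{1/2}$ in the direction of $y_t-y_0$. The left side is then
$|t|^{1/2}|y_t-y_0|$, while the right side divided by $|t|^{1/2}$ tends to $0$. Hence
$y_t\to y_0$ as $t\to0$. Testing the supremum at $y_0$ with \eqref{young}, and taking $z=o$
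in \eqref{almost}, we find
\[
-tg(y_0)\le\varphi_t(x)-\varphi(x)\le-tg(y_t)+t^2 .
\]
So $\frac{d}{dt}\varphi_t(x)|_{t=0}=-g(\nabla\varphi(x))$ for almost every
$x\in\dom(\varphi)$. By \eqref{sandwich}, $|e^{-\varphi_t}-f|\le|t|e^Mf$ on $\R^n$ for
$|t|\le1$, and dominated convergence finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $u$ from Lemma \ref{minimizer}, and put $\varphi=u^*$ and $f=e^{-\varphi}$. Then
$\varphi$ is even, convex and lower semi-continuous, and $\varphi^*=u\ge0$. Since $\Phi(u)$
is finite, $0<J(f)<\infty$, and $\varphi\in\LL$ by \eqref{linear}. The convex set
$\dom(\varphi)$ is origin-symmetric and has positive volume, so $o$ is an interior point.
Hence $\varphi\le C$ on some ball $\{|x|\le r\}$ with $r>0$ and $C<\infty$. This gives
$\varphi^*(y)\ge r|y|-C$, and so $\varphi^*\in\LL^+$.

Let $g$ be even, bounded and continuous. Then $u+tg\in\UU$ for all real $t$, so
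$\Phi(u+tg)$ is smallest at $t=0$. For $|t|\le1$, the $t$-derivative of $|u+tg|^p$ is
dominated by a constant multiple of the $\nu$-integrable function $(u+1)^{p-1}$. By
dominated convergence and Lemma \ref{variation},
\begin{equation}\label{euler}
0=\frac{d}{dt}\Phi(u+tg)\Big|_{t=0}
=\int_{\R^n}g\,u^{p-1}\,d\nu-\tau\int_{\R^n}g\,d\mu(f,\cdot),
\end{equation}
where $\tau=1/J(f)$. The finite measures $u^{p-1}\nu$ and $\mu(f,\cdot)$ are even, the
latter because $f$ is even and $\nabla\varphi$ is odd. So the right side of \eqref{euler}
vanishes for odd $g$ too, and hence for every bounded continuous $g$. This proves
\eqref{global}.

As $u$ is finite $\nu$-almost everywhere, the total masses in \eqref{global} give
\begin{equation}\label{one}
\int_\Omega u^{p-1}\,d\nu=\int_{\R^n}u^{p-1}\,d\nu=1 .
\end{equation}
In particular $\nu(\Omega)>0$. Restricting \eqref{global} to $\Omega$ and dividing by
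$u^{p-1}$ yields \eqref{on-omega}. Evaluating \eqref{global} and \eqref{on-omega} at the set
$\Omega$ yields \eqref{tau}.
\end{proof}

\section{Three variants of the solution}\label{variants}

Equation \eqref{on-omega} says nothing about the part of $\nu$ that lies on
$\{\varphi^*=0\}$. The freedom in $\tau$ can be used to make this set empty, which solves
Problem \ref{problem} in its first form for the entire measure $\nu$.

\begin{corollary}\label{whole}
Let $p>1$ and $\nu\in\NN$. There are $\tau>0$ and an even lower semi-continuous
$\varphi\in\LL$ such that $\varphi^*\in\LL^+$ is positive everywhere,
$\nu(\R^n\setminus\Omega)=0$, and $\nu=\tau\mu_p(e^{-\varphi},\cdot)$.
\end{corollary}

\begin{proof}
A positive factor in $\nu$ can be absorbed into $\tau$, so assume that
$a=\nu(\R^n)<n^{1-p}$. Let $u$, $\varphi$ and $f$ be as in the proof of Theorem \ref{main}.
The function $u$ is finite $\nu$-almost everywhere and, being even and convex, is smallest
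at $o$. It is therefore enough to show that $u(o)>0$.

Suppose that $u(o)=0$. Then $\varphi\ge0$, so $(tu)^*(x)=t\varphi(x/t)\le\varphi(x/t)$ for
$0<t<1$, and hence $J(e^{-(tu)^*})\ge t^nJ(f)$. The inequality $\Phi(u)\le\Phi(tu)$ now
gives
\[
\frac{1-t^p}{p}\,\|u\|_p^p\le-n\log t .
\]
Dividing by $1-t$ and letting $t\to1^-$, we get $\|u\|_p^p\le n$. Then \eqref{one} and
H\"older's inequality give $1\le a^{1/p}\|u\|_p^{p-1}\le(a\,n^{p-1})^{1/p}<1$, a
contradiction.
\end{proof}

The function constructed in \cite{FXY} also satisfies $\varphi(o)=\varphi^*(o)=0$, although
this is not part of the statement there. Our argument can deliver this normalization too.
The next result applies to every $\nu\in\MM$, since a measure with bounded support violates
the condition defining $\MM$ for $L=M_\nu$.

\begin{proposition}\label{normalized}
Let $p>1$, and let $\nu\in\NN$ have unbounded support. Then all the conclusions of Theorem
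\ref{main} hold for some $\varphi$ with $\varphi(o)=\varphi^*(o)=0$, provided that $\R^n$ in
\eqref{global} is replaced by $\R^n\setminus\{o\}$.
\end{proposition}

\begin{proof}
Minimize $\Phi$ over $\{u\in\UU:u(o)=0\}$, a class which contains $y\mapsto|y|$ and is
preserved by $u\mapsto|u|$. In the proof of Lemma \ref{minimizer} we now have $u_k^*\ge0$.
So $\inf\psi=\psi(o)=0$, and $u=\psi^*$ satisfies $u(o)=0$. Thus $u$ is a minimizer in this
class, and $\varphi(o)=-\inf u=0$. In the proof of Theorem \ref{main}, use only functions
$g$ with $g(o)=0$. This gives \eqref{global} on $\R^n\setminus\{o\}$, a set containing
$\Omega$. Finally $\nu(\Omega)>0$, because $\{u=0\}$ is bounded, $\{u=+\infty\}$ is
$\nu$-null, and $\nu$ has unbounded support. Formulas \eqref{on-omega} and \eqref{tau}
follow as before.
\end{proof}

Lastly, equation \eqref{global} can be solved without symmetry. In this case we do not claim
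that $\varphi^*$ tends to $+\infty$ at infinity.

\begin{proposition}\label{noneven}
Let $p>1$, and let $\nu$ be a finite Borel measure on $\R^n$ with finite $p$-th moment such
that $\nu(\{y:\langle\theta,y\rangle>0\})>0$ for every $\theta\in\sphere$. Then there is a
lower semi-continuous $\varphi\in\LL$ with $\varphi^*\ge0$ such that $f=e^{-\varphi}$
satisfies $0<J(f)<\infty$, and \eqref{global} holds with $\tau=1/J(f)$.
\end{proposition}

\begin{proof}
Remove evenness from the definition of $\UU$. For $\theta\in\sphere$, let
$w_\theta(y)=\min\{1,\max\{\langle\theta,y\rangle,0\}\}$. The functions
\[
A(\theta)=\int_{\R^n}w_\theta(y)\,d\nu(y)\qquad\text{and}\qquad
B(\theta)=\int_{\R^n}\langle\theta,y\rangle\,w_\theta(y)\,d\nu(y)
\]
are continuous and positive on $\sphere$. For $r\ge0$, integrating
$u^*(r\theta)\ge r\langle\theta,y\rangle-u(y)$ against $w_\theta\,d\nu$ gives
\[
A(\theta)\,u^*(r\theta)\ge rB(\theta)-a^{1-1/p}\|u\|_p .
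\]
So \eqref{linear} holds with $b=\min(B/A)$ and $c=a^{1-1/p}/\min A$. The proof of Lemma
\ref{minimizer} now applies with the word ``even'' deleted. For the minimizer $u$, the
function $\varphi=u^*$ again satisfies $\varphi\in\LL$, $\varphi^*=u\ge0$ and
$0<J(f)<\infty$. Every bounded continuous $g$ is admissible in \eqref{euler}, and
\eqref{global} follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BB13} R.~J. Berman and B. Berndtsson, {\em Real Monge--Amp\`ere equations and
K\"ahler--Ricci solitons on toric log Fano varieties}, Ann. Fac. Sci. Toulouse Math. (6)
22 (2013), 649--711.

\bibitem{BHL26} K.~J. B\"or\"oczky, J. Hu and J. Liu, {\em Centro-sectional measures for
log-concave functions}, arXiv:2609.18553.

\bibitem{CF13} A. Colesanti and I. Fragal\`a, {\em The first variation of the total mass of
log-concave functions and related inequalities}, Adv. Math. 244 (2013), 708--749.

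\bibitem{CK15} D. Cordero-Erausquin and B. Klartag, {\em Moment measures}, J. Funct. Anal.
268 (2015), 3834--3866.

\bibitem{FR25} T. Falah and L. Rotem, {\em On the functional Minkowski problem},
arXiv:2502.16929.

\bibitem{FXY} N. Fang, S. Xing and D. Ye, {\em Geometry of log-concave functions: the $L_p$
Asplund sum and the $L_p$ Minkowski problem}, Calc. Var. Partial Differential Equations 61
(2022); arXiv:2006.16959. Statement numbers refer to the arXiv version.

\bibitem{Gan94} W. Gangbo, {\em An elementary proof of the polar factorization of
vector-valued functions}, Arch. Rational Mech. Anal. 128 (1994), 381--399.

\bibitem{KM05} B. Klartag and V. Milman, {\em Geometry of log-concave functions and
measures}, Geom. Dedicata 112 (2005), 169--182.

\bibitem{Lut93} E. Lutwak, {\em The Brunn--Minkowski--Firey theory. I. Mixed volumes and the
Minkowski problem}, J. Differential Geom. 38 (1993), 131--150.

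\bibitem{Roc70} R.~T. Rockafellar, {\em Convex Analysis}, Princeton University Press,
Princeton, 1970.

\bibitem{Rot22} L. Rotem, {\em Surface area measures of log-concave functions}, J. Anal.
Math. 147 (2022), 373--400.

\bibitem{Rot23} L. Rotem, {\em The anisotropic total variation and surface area measures},
in: Geometric Aspects of Functional Analysis, Lecture Notes in Math. 2327, Springer, 2023.

\bibitem{San16} F. Santambrogio, {\em Dealing with moment measures via entropy and optimal
transport}, J. Funct. Anal. 271 (2016), 418--436.

\end{thebibliography}
\end{document}
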